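\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\Lied}{\mathcal{L}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rank}}

\title{A short proof of the pseudo-Dirac correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li-Bland proved that a pseudo-Dirac structure $(W,\nabla)$ in a Courant
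algebroid $\E$ is a Lie algebroid, that pseudo-Dirac structures correspond
bijectively to $\VB$-Dirac structures $L\subseteq T\E$, and that the projection
$L\to W$ is a Lie algebroid morphism. We give a short proof of all three
statements. It rests on two observations: the pseudo-connection is the pairing
between $L$ and tangent lifts, and its integrability tensor is its Leibniz
coboundary. No splittings, auxiliary connections, or duals of double vector
bundles are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dirac structures go back to Courant and Weinstein \cite{CW,Courant}, and were
placed in the setting of Courant algebroids by Liu, Weinstein and Xu
\cite{LWX}. Every Dirac structure is a Lie algebroid, because the symmetric
part of the Courant bracket vanishes on an isotropic subbundle.

Li-Bland \cite{LBthesis,LB} found a way to drop isotropy. He equips a subbundle
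$W$ of a Courant algebroid $\E\to M$ with a \emph{pseudo-connection} $\nabla$,
and uses the $1$-forms $\theta(\sigma,\tau)=\la\nabla\sigma,\tau\ra$ to cancel
the symmetric part:
\[
[\sigma,\tau]=\Cour{\sigma,\tau}-\an^*\theta(\sigma,\tau),
\qquad \sigma,\tau\in\Gamma(W).
\]
The pair $(W,\nabla)$ is a \emph{pseudo-Dirac structure} when $\Gamma(W)$ is
closed under this bracket and a certain expression $\Psi$ vanishes. His main
theorem \cite[Theorem~4.1]{LB}, which is Theorem~\ref{thm:main} below, says
that $W$ is then a Lie algebroid, and identifies pseudo-Dirac structures with
$\VB$-Dirac structures $L$ in the tangent prolongation $T\E\to TM$.

The proof in \cite{LB} relates $L$ to $\nabla$ through quotients and duals of
double vector bundles. It obtains the Lie algebroid on $W$ from the theory of
$\mathcal{LA}$-vector bundles, and finds $\Psi$ by expanding the Courant tensor
of $L$ in all three arguments. Jotz Lean later characterized $\VB$-Dirac
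structures in arbitrary $\VB$-Courant algebroids
(\cite[Proposition~8.5]{JL15}, \cite[Section~5]{JL18}). Her more general
result uses a Lagrangian splitting adapted to $L$, together with the
description of split $\VB$-Courant algebroids by Lie $2$-algebroids
\cite{JL17}. For $T\E$ this means choosing a suitable metric connection on
$\E$, whose basic curvature must then be compared with $\Psi$.

We argue directly from the Courant axioms, starting from two formulas. The
first is
\begin{equation}\label{eq:intro1}
\begin{split}
\Psi(\sigma,\tau,\upsilon)={}&\Lied_{\an(\sigma)}\theta(\tau,\upsilon)
-\Lied_{\an(\tau)}\theta(\sigma,\upsilon)
+\iota_{\an(\upsilon)}\dd\theta(\sigma,\tau)\\
&-\theta([\sigma,\tau],\upsilon)-\theta(\tau,[\sigma,\upsilon])
+\theta(\sigma,[\tau,\upsilon]).
\end{split}
\end{equation}
Its right hand side is the Leibniz coboundary formula of Loday and Pirashvili
\cite{LP}, and it yields the Jacobi identity on $W$ without any reference to
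$T\E$. The second is
\begin{equation}\label{eq:intro2}
\theta(\sigma,\tau)=\la\sigma_T,y\ra,
\end{equation}
where $\sigma_T$ is the tangent lift of $\sigma$ and $y$ is any section of $L$
lying over $\tau$. It recovers $\nabla$ from $L$, and also serves as an
equation for $L$. With these formulas the Courant tensor of $L$ is a sum of
three terms, each evaluated in a line or two. Linear and core sections need
not be treated separately, and no tensoriality property of the torsion or of
$\Psi$ is required in advance.

The strategy of identifying $-\Psi$ with the Courant tensor of $L$ is
Li-Bland's, and versions of Proposition~\ref{prop:lag}, Lemma~\ref{lem:lift}
and Proposition~\ref{prop:tensor} appear in \cite{LB}. Our contribution lies
in their proofs, which use no result of
\cite{LBthesis,LB,JL15,JL17,JL18}. Beyond elementary facts, we quote only the
existence of the Courant algebroid $T\E$ \cite{BZ}, which is needed to state
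the theorem.

Section~\ref{sec:pre} fixes conventions. Section~\ref{sec:pseudo} proves
\eqref{eq:intro1} and deduces that $W$ is a Lie algebroid.
Section~\ref{sec:tangent} establishes \eqref{eq:intro2} and the
correspondence.

\section{Preliminaries}\label{sec:pre}

\subsection{Lie algebroids}
Let $A\to N$ and $A'\to N'$ be Lie algebroids. A bundle map $\phi\colon A\to
A'$ over $f\colon N\to N'$ is a \emph{morphism} when $\gr(\phi)$ is a Lie
subalgebroid of $A'\times A$ along $\gr(f)$ \cite{HM}. Sections $x$ of $A$ and
$\sigma$ of $A'$ are \emph{$\phi$-related} when $\phi\circ x=\sigma\circ f$.
We recall a standard test.

\begin{lemma}\label{lem:morphism}
Suppose that $A$ is spanned by sections that are $\phi$-related to sections of
$A'$. Suppose also that, whenever $x,y$ are $\phi$-related to $\sigma,\tau$,
the anchor of $x$ is $f$-related to that of $\sigma$, and $[x,y]$ is
$\phi$-related to $[\sigma,\tau]$. Then $\phi$ is a morphism.
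\end{lemma}

\begin{proof}
Regard the related pairs $(\sigma,x)$ as sections of $A'\times A$. Along
$\gr(f)$ they span $\gr(\phi)$, their anchors are tangent to $\gr(f)$, and
their brackets lie in $\gr(\phi)$. Any section with values in $\gr(\phi)$
along $\gr(f)$ is locally a combination of such pairs plus a section vanishing
on $\gr(f)$. The Leibniz rule therefore extends the last two properties to all
such sections.
\end{proof}

\subsection{Courant algebroids}
A \emph{Courant algebroid} consists of a vector bundle $\E\to M$, a
non-degenerate symmetric pairing on its fibres, an anchor $\an\colon\E\to TM$,
and a bilinear bracket on $\Gamma(\E)$, such that
\begin{enumerate}
\item[(c1)] $\Cour{x,\Cour{y,z}}=\Cour{\Cour{x,y},z}+\Cour{y,\Cour{x,z}}$,
\item[(c2)] $\an(x)\la y,z\ra=\la\Cour{x,y},z\ra+\la y,\Cour{x,z}\ra$,
\item[(c3)] $\an(z)\la x,y\ra=\la\Cour{x,y}+\Cour{y,x},z\ra$.
\end{enumerate}
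Two familiar consequences \cite{Uchino} are
\begin{enumerate}
\item[(c4)] $\Cour{x,fy}=f\Cour{x,y}+(\an(x)f)\,y$,
\item[(c5)] $\an\Cour{x,y}=[\an(x),\an(y)]$.
\end{enumerate}
Applying (c3) and then (c2) gives
\begin{equation}\label{eq:rotate}
\la\Cour{x,y},z\ra=\an(z)\la x,y\ra-\an(y)\la x,z\ra+\la x,\Cour{y,z}\ra .
\end{equation}

For $\sigma\in\Gamma(\E)$ we abbreviate $\iota_{\an(\sigma)}$ and
$\Lied_{\an(\sigma)}$ to $\iota_\sigma$ and $\Lied_\sigma$. For
$\alpha\in\Omega^1(M)$, the section $\an^*\alpha$ is defined by
$\la\an^*\alpha,\sigma\ra=\iota_\sigma\alpha$. One has the standard identities
\begin{equation}\label{eq:forms}
\Cour{\sigma,\an^*\alpha}=\an^*\Lied_\sigma\alpha,\qquad
\Cour{\an^*\alpha,\sigma}=-\an^*\iota_\sigma\dd\alpha .
\end{equation}
Indeed, (c2) and (c5) give
$\la\Cour{\sigma,\an^*\alpha},\tau\ra
=\Lied_\sigma\iota_\tau\alpha-\iota_{[\an(\sigma),\an(\tau)]}\alpha
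=\iota_\tau\Lied_\sigma\alpha$,
and the second identity then follows from (c3) and Cartan's formula.

Let $L\subseteq\E$ be a \emph{Lagrangian} subbundle, that is, $L=L^\perp$. On
sections of $L$ the expression $\la\Cour{x,y},z\ra$ is totally skew by (c2)
and (c3). Being tensorial in $z$, it is a tensor, the \emph{Courant tensor} of
$L$. It vanishes exactly when $\Gamma(L)$ is closed under the bracket. In that
case $L$ is called a \emph{Dirac structure}, and the bracket and anchor make
it a Lie algebroid.

\section{Pseudo-Dirac structures}\label{sec:pseudo}

Fix a Courant algebroid $\E\to M$ and a subbundle $W\subseteq\E$ over $M$.

\begin{definition}[\cite{LB}]
A \emph{pseudo-connection} on $W$ is a map
$\nabla\colon\Gamma(W)\to\Omega^1(M,W^*)$ for which the $1$-forms
$\theta(\sigma,\tau):=\la\nabla\sigma,\tau\ra$ obey
\begin{align}
\theta(f\sigma,\tau)&=f\theta(\sigma,\tau)+\la\sigma,\tau\ra\,\dd f,
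\label{eq:leibniz}\\
\theta(\sigma,\tau)+\theta(\tau,\sigma)&=\dd\la\sigma,\tau\ra .
\label{eq:metric}
\end{align}
\end{definition}

Since $\theta$ is $C^\infty(M)$-linear in its second argument,
\eqref{eq:metric} implies both \eqref{eq:leibniz} and the additivity of
$\nabla$. The \emph{modified bracket}
\begin{equation}\label{eq:bracket}
[\sigma,\tau]:=\Cour{\sigma,\tau}-\an^*\theta(\sigma,\tau)\in\Gamma(\E),
\qquad\sigma,\tau\in\Gamma(W),
\end{equation}
is skew by (c3) and \eqref{eq:metric}. The \emph{torsion} of $\nabla$ is
\[
T(\sigma,\tau,\upsilon):=\iota_\sigma\theta(\tau,\upsilon)
-\iota_\tau\theta(\sigma,\upsilon)-\la[\sigma,\tau],\upsilon\ra .
\]

\begin{definition}[\cite{LB}]\label{def:pseudo}
The pair $(W,\nabla)$ is a \emph{pseudo-Dirac structure} if $\Gamma(W)$ is
closed under \eqref{eq:bracket} and the $1$-form
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi(\sigma,\tau,\upsilon):={}&\theta(\upsilon,[\sigma,\tau])
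+\theta(\tau,[\upsilon,\sigma])+\theta(\sigma,[\tau,\upsilon])\\
&+\iota_\sigma\dd\theta(\tau,\upsilon)+\iota_\upsilon\dd\theta(\sigma,\tau)
+\iota_\tau\dd\theta(\upsilon,\sigma)+\dd T(\sigma,\tau,\upsilon)
\end{split}
\end{equation}
is zero for all $\sigma,\tau,\upsilon\in\Gamma(W)$.
\end{definition}

\begin{lemma}\label{lem:cob}
If $\Gamma(W)$ is closed under \eqref{eq:bracket}, then
\begin{equation}\label{eq:cob}
\begin{split}
\Psi(\sigma,\tau,\upsilon)={}&\Lied_\sigma\theta(\tau,\upsilon)
-\Lied_\tau\theta(\sigma,\upsilon)+\iota_\upsilon\dd\theta(\sigma,\tau)\\
&-\theta([\sigma,\tau],\upsilon)-\theta(\tau,[\sigma,\upsilon])
+\theta(\sigma,[\tau,\upsilon]).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:metric},
\[
\dd\theta(\upsilon,\sigma)=-\dd\theta(\sigma,\upsilon),\qquad
\theta(\upsilon,[\sigma,\tau])-\dd\la[\sigma,\tau],\upsilon\ra
=-\theta([\sigma,\tau],\upsilon).
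\]
Insert these and the definition of $T$ in \eqref{eq:Psi}, and apply Cartan's
formula twice.
\end{proof}

\begin{theorem}[Li-Bland]\label{thm:algebroid}
For a pseudo-Dirac structure $(W,\nabla)$, the bracket \eqref{eq:bracket} and
the anchor $\an|_W$ make $W$ a Lie algebroid.
\end{theorem}

\begin{proof}
The bracket is skew. It inherits the Leibniz rule from (c4), because $\theta$
is tensorial in its second argument. By \eqref{eq:bracket} and
\eqref{eq:forms},
\begin{align*}
\Cour{\sigma,\Cour{\tau,\upsilon}}&=[\sigma,[\tau,\upsilon]]
+\an^*\big(\theta(\sigma,[\tau,\upsilon])+\Lied_\sigma\theta(\tau,\upsilon)\big),\\
\Cour{\Cour{\sigma,\tau},\upsilon}&=[[\sigma,\tau],\upsilon]
+\an^*\big(\theta([\sigma,\tau],\upsilon)-\iota_\upsilon\dd\theta(\sigma,\tau)\big).
\end{align*}
In view of \eqref{eq:cob}, axiom (c1) now reads
\begin{equation}\label{eq:jacobi}
[\sigma,[\tau,\upsilon]]-[[\sigma,\tau],\upsilon]-[\tau,[\sigma,\upsilon]]
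=-\an^*\Psi(\sigma,\tau,\upsilon),
\end{equation}
and the right hand side is zero.
\end{proof}

\begin{remark}
Equation \eqref{eq:jacobi} is recorded without proof in a remark in
\cite[Section~3]{LB}. In the language of \cite{LP}, the vanishing of
\eqref{eq:cob} says that $\theta$ is a Leibniz $2$-cocycle on $\Gamma(W)$ with
values in $\Omega^1(M)$, where $\sigma$ acts on the left by $\Lied_\sigma$ and
on the right by $-\iota_\sigma\dd$.
\end{remark}

\section{Relation to the tangent prolongation}\label{sec:tangent}

\subsection{The tangent prolongation}
The manifold $T\E$ is a vector bundle in two ways: over $TM$, and over $\E$ by
the tangent projection $q\colon T\E\to\E$. Sums, sections and ranks will refer
to the structure over $TM$, for which $q$ is a bundle map covering
$p\colon TM\to M$. Functions and $1$-forms on $M$ are regarded as functions on
$TM$, and $\dd$ always denotes the differential on $M$.

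The \emph{vertical} subbundle $V=\ker q$ is canonically isomorphic to $p^*\E$.
A section $\sigma\in\Gamma(\E)$ thus determines a \emph{core} section
$\sigma_C\in\Gamma(V)$, and these span $V$. It also has a \emph{tangent lift}
$\sigma_T=T\sigma\colon TM\to T\E$, with
\begin{equation}\label{eq:product}
(f\sigma)_T=f\sigma_T+(\dd f)\,\sigma_C .
\end{equation}
Boumaiza and Zaalani \cite{BZ} showed that $T\E\to TM$ is a Courant algebroid.
Its pairing is the differential of the pairing of $\E$, and for
$\sigma,\tau\in\Gamma(\E)$, $\xi\in T\E$, $f\in C^\infty(M)$ and
$\alpha\in\Omega^1(M)$,
\begin{equation}\label{eq:TE}
\begin{gathered}
\la\sigma_T,\tau_T\ra=\dd\la\sigma,\tau\ra,\qquad
\la\sigma_C,\xi\ra=\la\sigma,q\xi\ra,\\
\Cour{\sigma_T,\tau_T}=\Cour{\sigma,\tau}_T,\qquad
\Cour{\sigma_T,\tau_C}=\Cour{\sigma_C,\tau_T}=\Cour{\sigma,\tau}_C,\qquad
\Cour{\sigma_C,\tau_C}=0,\\
\an(\sigma_T)f=\Lied_\sigma f,\qquad
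\an(\sigma_T)\alpha=\Lied_\sigma\alpha,\qquad
\an(\sigma_C)f=0,\qquad
\an(\sigma_C)\alpha=\iota_\sigma\alpha .
\end{gathered}
\end{equation}
In particular $V=V^\perp$, and the pairing of $\xi$ with a given vertical
vector depends only on $q\xi$.

We call $x\in\Gamma(T\E)$ a \emph{lift} of $\sigma\in\Gamma(\E)$ if it is
$q$-related to $\sigma$. Equivalently, $x-\sigma_T$ is vertical; equivalently
again, $\la x,e_C\ra=\la\sigma,e\ra$ for all $e\in\Gamma(\E)$. Any lifts $x,y$
of $\sigma,\tau$ satisfy
\begin{align}
\la x,y\ra&=\la\sigma_T,y\ra+\la\tau_T,x\ra-\dd\la\sigma,\tau\ra,
\label{eq:pair}\\
\la x,(\an^*\alpha)_T\ra&=\an(x)\alpha-\iota_\sigma\dd\alpha .
\label{eq:cartan}
\end{align}
The first identity is the expansion of $\la\sigma_T-x,\tau_T-y\ra=0$. The
second is Cartan's formula when $x=\sigma_T$, and adding $g\,e_C$ to $x$, with
$g\in C^\infty(TM)$, adds $g\,\iota_e\alpha$ to both sides.

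\subsection{Lagrangian subbundles and pseudo-connections}
A \emph{double vector subbundle with sides $TM$ and $W$} is a submanifold
$L\subseteq T\E$ that is a subbundle of $T\E\to TM$ over all of $TM$, and a
subbundle of $T\E\to\E$ along $W$. The projection $L\to TM\times_MW$ is then
onto.\footnote{For $w\in W_m$, consider the linear map $L\cap T_w\E\to T_mM$.
It is onto for $w=0$, since $L$ contains the zero section of $T\E\to TM$. It
is therefore onto for small $w$, and then for all $w$ by rescaling in the
fibres over $TM$.} If $L$ is also a Dirac structure in $T\E$, it is called a
\emph{$\VB$-Dirac structure}.

An \emph{$L$-lift} is a lift with values in $L$. As $q\colon L\to p^*W$ is a
surjective bundle map, every section of $W$ has an $L$-lift, and the $L$-lifts
span $L$. (The sections of $L\cap V$ are the $L$-lifts of $0$.)

\begin{proposition}\label{prop:lag}
Lagrangian double vector subbundles $L$ with sides $TM$ and $W$ correspond
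bijectively to pseudo-connections $\nabla$ on $W$, through the relation
\begin{equation}\label{eq:relation}
\la\nabla_X\sigma,q\xi\ra=\la\sigma_T(X),\xi\ra,
\qquad\sigma\in\Gamma(W),\quad X\in TM,\quad\xi\in L_X .
\end{equation}
\end{proposition}

\begin{proof}
The function $\xi\mapsto\la\sigma_T,\xi\ra$ on $T\E$ is the differential of
the function $\la\sigma,\cdot\ra$ on $\E$, so it is linear for both vector
bundle structures.

Let $L$ be given, and let $x$ be an $L$-lift of $\sigma$. For $\xi\in L_X$ we
have $\la\sigma_T,\xi\ra=\la\sigma_T-x,\xi\ra$, and $\sigma_T-x$ is vertical.
Hence \eqref{eq:relation} defines an element $\nabla_X\sigma\in W^*$, smooth
in $X$. It is linear in $X$, because $\la\sigma_T,\cdot\ra$ is linear on
$L\cap T_w\E$, which maps linearly onto $T_mM$ for each $w\in W_m$.
Identity \eqref{eq:pair} for $L$-lifts is then \eqref{eq:metric}, so $\nabla$
is a pseudo-connection.

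Conversely, let $\nabla$ be given. Define $\Phi\colon q^{-1}(W)\to W^*$ by
\[
\la\Phi(\xi),\sigma\ra=\la\sigma_T(X),\xi\ra-\la\nabla_X\sigma,q\xi\ra,
\qquad \xi\text{ lying over }X\in TM.
\]
The right hand side is tensorial in $\sigma$ by \eqref{eq:leibniz} and
\eqref{eq:product}. The map $\Phi$ is linear for both structures. Adding
$e_C(X)$ to $\xi$ preserves $X$ and $q\xi$, and adds the arbitrary element
$\la e,\cdot\ra|_W$ of $W^*$ to $\Phi(\xi)$. So $\Phi$ is fibrewise onto for
both structures, and $L:=\Phi^{-1}(0)$ is a double vector subbundle with sides
$TM$ and $W$. Its rank is $(\rk\E+\rk W)-\rk W$, half that of $T\E$. By
\eqref{eq:pair} and \eqref{eq:metric} any two $L$-lifts are orthogonal, so $L$
is Lagrangian.

Finally, \eqref{eq:relation} determines $\nabla$ from $L$. It also determines
$L$ from $\nabla$, since it says that $L\subseteq\Phi^{-1}(0)$ and the ranks
agree.
\end{proof}

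\begin{remark}
This is the same bijection as in \cite{LB}. There $\nabla_X\sigma$ is defined
as the class in $\E/W^\perp\cong W^*$ of any $e$ with
$\sigma_T(X)-e_C(X)\in L$, and \eqref{eq:metric} gives
$\Phi\big(\sigma_T(X)-e_C(X)\big)=\nabla_X\sigma-\la e,\cdot\ra|_W$.
\end{remark}

\subsection{Pseudo-Dirac structures and
\texorpdfstring{$\VB$}{VB}-Dirac structures}
We can now state the full theorem.

\begin{theorem}[Li-Bland]\label{thm:main}
Let $\E\to M$ be a Courant algebroid.
\begin{enumerate}
\item Every pseudo-Dirac structure $(W,\nabla)$ in $\E$ is a Lie algebroid
under the bracket \eqref{eq:bracket}.
\item Let $L$ and $(W,\nabla)$ correspond as in Proposition~\ref{prop:lag}.
Then $L$ is a $\VB$-Dirac structure if and only if $(W,\nabla)$ is a
pseudo-Dirac structure.
\item In that case $q\colon L\to W$ is a morphism of Lie algebroids.
\end{enumerate}
\end{theorem}

Two computations precede the proof. In both, $L$ and $(W,\nabla)$ correspond
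as in Proposition~\ref{prop:lag}, and $x,y,z$ are arbitrary $L$-lifts of
$\sigma,\tau,\upsilon\in\Gamma(W)$. Since $L$ is isotropic and $\sigma_T-x$ is
vertical, \eqref{eq:relation} gives
\begin{equation}\label{eq:theta}
\theta(\sigma,\tau)=\la\sigma_T,y\ra=\la\sigma_T-x,\eta\ra
\qquad\text{for every lift $\eta$ of $\tau$.}
\end{equation}

\begin{lemma}\label{lem:lift}
For every lift $\eta$ of $\tau$, the section $\Cour{x,\eta}$ is a lift of
$[\sigma,\tau]$.
\end{lemma}

\begin{proof}
Let $e,e'\in\Gamma(\E)$. For the triple $(x,e_C,e'_C)$, each term on the right
of \eqref{eq:rotate} vanishes by \eqref{eq:TE}. Thus $\Cour{x,e_C}$ is
vertical, and by (c4) the operator $\Cour{x,\cdot}$ preserves $\Gamma(V)$. We
may therefore take $\eta=\tau_T$. Using \eqref{eq:rotate} first in $T\E$ and
then in $\E$, and finally \eqref{eq:metric}, we find
\begin{align*}
\la\Cour{x,\tau_T},e_C\ra
&=\iota_e\theta(\tau,\sigma)-\an(\tau)\la\sigma,e\ra+\la\sigma,\Cour{\tau,e}\ra\\
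&=\iota_e\theta(\tau,\sigma)-\iota_e\dd\la\sigma,\tau\ra+\la\Cour{\sigma,\tau},e\ra
=\la[\sigma,\tau],e\ra .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:tensor}
If $\Gamma(W)$ is closed under \eqref{eq:bracket}, then
$\la\Cour{z,x},y\ra=-\Psi(\sigma,\tau,\upsilon)$.
\end{proposition}

\begin{proof}
We compare $x$ and $y$ with tangent lifts, but leave $z$ alone. By
bilinearity,
\[
\la\Cour{z,x},y\ra=\la\Cour{z,\sigma_T},\tau_T\ra
-\la\Cour{z,\sigma_T},\tau_T-y\ra-\la\Cour{z,\sigma_T-x},y\ra .
\]
To the first term apply \eqref{eq:rotate}, the equality
$\Cour{\sigma_T,\tau_T}=[\sigma,\tau]_T+(\an^*\theta(\sigma,\tau))_T$, and
\eqref{eq:cartan}. To the third apply (c2). All remaining pairings are given
by \eqref{eq:theta}, since $\Cour{z,\sigma_T}$ and $\Cour{z,y}$ are lifts of
$[\upsilon,\sigma]$ and $[\upsilon,\tau]$ by Lemma~\ref{lem:lift}. Thus
\begin{align*}
\la\Cour{z,\sigma_T},\tau_T\ra
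&=\Lied_\tau\theta(\sigma,\upsilon)-\Lied_\sigma\theta(\tau,\upsilon)
+\theta([\sigma,\tau],\upsilon)\\
&\qquad+\an(z)\theta(\sigma,\tau)-\iota_\upsilon\dd\theta(\sigma,\tau),\\
\la\Cour{z,\sigma_T},\tau_T-y\ra&=\theta(\tau,[\upsilon,\sigma]),\\
\la\Cour{z,\sigma_T-x},y\ra
&=\an(z)\theta(\sigma,\tau)-\theta(\sigma,[\upsilon,\tau]).
\end{align*}
Subtract the last two equations from the first. The terms
$\an(z)\theta(\sigma,\tau)$ cancel, and the six that remain are the negatives
of those in \eqref{eq:cob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:algebroid}.

If $L$ is a Dirac structure, then $\Cour{x,y}$ is a section of $L$, and it
lifts $[\sigma,\tau]$ by Lemma~\ref{lem:lift}. Hence
$[\sigma,\tau]\in\Gamma(W)$. So either condition in (2) implies that
$\Gamma(W)$ is closed under \eqref{eq:bracket}, and we may assume this. As the
$L$-lifts span $L$, Proposition~\ref{prop:tensor} shows that the Courant
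tensor of $L$ vanishes if and only if $\Psi$ does. This proves (2).

For (3), note that $x-\sigma_T$ is vertical, so \eqref{eq:TE} gives
$\an(x)f=\an(\sigma)f$ for $f\in C^\infty(M)$. That is, $\an(x)$ is
$p$-related to $\an(\sigma)$. By Lemma~\ref{lem:lift}, $\Cour{x,y}$ is
$q$-related to $[\sigma,\tau]$. Lemma~\ref{lem:morphism} now applies.
\end{proof}

\begin{remark}
Proposition~\ref{prop:tensor} also recovers the fact, shown in \cite{LB}, that
$\Psi\in\Omega^1(M,\wedge^3W^*)$ whenever $\Gamma(W)$ is closed under the
modified bracket. Indeed, the Courant tensor is a skew tensor, and $fx$ is an
$L$-lift of $f\sigma$ for every $f\in C^\infty(M)$.
\end{remark}

\end{document}
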